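\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{con}[thm]{Construction}
\numberwithin{equation}{section}

\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\newcommand{\bC}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bQ}{\mathbb Q}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\cX}{\mathcal X}
\newcommand{\cH}{\mathcal H}
\newcommand{\cO}{\mathcal O}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}

\title{Degenerations of projective space with constant class group}
\author{Claude}
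\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\section{Introduction}

Manetti \cite{M91} and Hacking--Prokhorov \cite{HP10} classified the log terminal degenerations of the projective plane. There are infinitely many, and each singular one carries divisor classes which are not limits of classes on $\bP^2$. In higher dimensions the classification is an open problem, see \cite{DLT26}. We study the degenerations on which no new divisor classes appear. We classify them in dimension $3$, and in dimension $4$ when the singularities are canonical. For log terminal fourfolds we obtain a list of weighted complete intersections, together with one further case which we describe but cannot exclude.

A \emph{klt degeneration} of $\bP^n$ is a klt variety $X$ which is the special fiber of a flat projective family $\cX/(0\in T)$ over a smooth curve, with general fiber $\bP^n$. The hyperplane class specializes to an ample Weil divisor class $H$ on $X$, and $-K_X\sim (n+1)H$.

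Let $2\le b_1<\cdots<b_r$ be integers. We say that $X$ is a \emph{tower of type} $(b_1,\ldots,b_r)$ if it is a complete intersection
\begin{equation}\label{tower}
X=(g_1=\cdots=g_r=0)\subset \bP(1^{n+1},b_1,\ldots,b_r),
\end{equation}
where the coordinates are $x_0,\ldots,x_n,z_1,\ldots,z_r$ and $g_i$ is a form of degree $b_i$ in $x_0,\ldots,x_n,z_1,\ldots,z_{i-1}$. For $r=0$ this is $\bP^n$. The equations $g_i=tz_i$ deform a tower to $\bP^n$. This construction goes back to Mori \cite{M75}.

\begin{thm}\label{main}
Let $X$ be a klt degeneration of $\bP^n$ such that $\Cl X=\bZ\cdot H$.
\begin{enumerate}
\item If $n\le 3$ then $X\simeq\bP^n$.
\item If $n=4$ then exactly one of the following holds.
\begin{enumerate}
\item $X$ is a tower of type $(b_1,\ldots,b_r)$ with all $b_i\le 4$.
\item The image of the map defined by $|4H|$ is a threefold. The sections of $H$, $2H$, and $3H$ generate the coordinate ring of a complete intersection
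$$\Gamma_{3,4}\subset\bP(1^5,3)\quad\text{or}\quad \Gamma_{2,3,4}\subset\bP(1^5,2,3),$$
and this threefold is birational to $\Gamma$.
\end{enumerate}
\item If $n=4$ and $X$ has canonical singularities, then $X$ is $\bP^4$ or the cone $(g_1=0)\subset\bP(1^5,2)$ over a smooth quadric threefold.
\end{enumerate}
\end{thm}

\begin{rem}
All eight types allowed by (2a) occur, see \S\ref{examples}. We do not know whether (2b) occurs. So in dimension $4$ the theorem falls short of a complete classification in the klt case. It does show that $X$ is a tower as soon as $|4H|$ defines a generically finite map.
\end{rem}

\begin{rem}
We make no assumption on the Cartier index of $H$ or on the dimension of the singular locus. The towers of types $(2,3)$, $(3,4)$, and $(2,3,4)$ always have nonisolated singularities.
\end{rem}

DeVleming proved that a terminal degeneration of $\bP^3$ is isomorphic to $\bP^3$ \cite{D22}. The canonical degenerations of $\bP^3$ were classified by Ascher, DeVleming, and Liu \cite{ADL23}, see also H\"oring and Peternell \cite{HP24}. These results need no hypothesis on the class group. Beyond canonical threefolds, recent work concerns weighted projective spaces and the construction of examples \cite{DLT26}, \cite{CL26}, \cite{MO26}. In particular there are infinitely many klt weighted projective degenerations of $\bP^n$ for each $n\ge 2$, so the hypothesis on $\Cl X$ cannot be dropped.

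The proof approaches $\cX$ by a sequence of blowups of the trivial family. Comparing discrepancies on $\cX$ and on an intermediate model bounds the degrees which occur. Unique factorization in low degrees shows that the centers of the blowups are hypersurfaces, except possibly in case (2b).

\bigskip

\noindent
\emph{Notation}. The ground field is $\bC$. We write $\cO$ for the local ring of $0\in T$, $t$ for a uniformizer, and $K$ for the fraction field, and we regard $\cX$ as a scheme over $\cO$. Let $\cH$ be the closure of a hyperplane in $\cX_K=\bP^n_K$, and put
$$S=\bigoplus_{k\ge 0}H^0(\cX,k\cH),\qquad R=\bigoplus_{k\ge 0}H^0(X,kH).$$
In \S\S\ref{system}--\ref{proofs} we assume that $X$ is as in Theorem~\ref{main} and that $n\ge 2$, the case $n=1$ being trivial. Then $R$ is a unique factorization domain, and
\begin{equation}\label{hilbert}
R=S/tS,\qquad \dim R_k=\binom{n+k}{n}.
\end{equation}
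These facts, and those we need on canonical modules, are recalled in \S\ref{background}. We fix a basis $x_0,\ldots,x_n$ of $R_1$ and lift it to a basis $X_0,\ldots,X_n$ of $S_1$.

\section{The limit linear system}\label{system}

Let $Q\subset\bP^n$ be the closure of the image of the rational map defined by $|H|$. It is not contained in a hyperplane.

\begin{prop}\label{image}
We have $\dim Q\ge 2$. If $n\ge 4$ then $\dim Q\ge 3$.
\end{prop}

\begin{proof}
Let $Y\to Q$ be a resolution and $L$ the pullback of the hyperplane class. The rational map $\varphi\colon X\dashrightarrow Y$ is defined on a smooth open set $U\subset X$ whose complement has codimension at least $2$. Pullback gives a homomorphism
$$j\colon \Pic Y\rightarrow \Pic U=\bZ\cdot H=\bZ.$$
We have $j(L)=1$ because the $x_i$ have no common factor in $R$. Since $\varphi$ is dominant, $H^0(Y,M)$ embeds in $R_{j(M)}$ for every line bundle $M$. Thus
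\begin{equation}\label{moving}
h^0(M)\ge 2\quad\Longrightarrow\quad j(M)\ge 1.
\end{equation}
It follows that $L$ is not a sum of two classes with $h^0\ge 2$.

The klt Fano variety $X$ is rationally connected \cite{Z06}, and hence so is $Y$. If $Y$ is a curve then $Y=\bP^1$ and $\deg L\ge n\ge 2$, a contradiction.

Suppose that $Y$ is a surface and $n\ge 4$. Then $Y$ is rational and $h^0(L)\ge 5$. A rationally connected klt variety has no nonzero holomorphic forms of positive degree on its smooth locus \cite[5.1]{GKKP11}. The map $\varphi^*\omega_Y\to\Omega^2_U$ is injective, so $j(K_Y)\le -1$. Hence $K_Y+L$ is not big, by (\ref{moving}).

Contract $(-1)$-curves $E$ with $L\cdot E=0$ until none remain. The class $L$ is still nef and big, and $K_Y+L$ is still not big. If $Y=\bP^2$ then $\deg L\ge 2$, a contradiction. Otherwise we claim that $Y$ has a fibration with general fiber $F\simeq\bP^1$ such that $L\cdot F\le 2$. If $K_Y+L$ is not nef, this follows from the classification of extremal rays on surfaces. If it is nef, then it is semiample by the base point free theorem. Either it defines a fibration, and then $-K_Y\cdot F=L\cdot F>0$, so $L\cdot F=2$; or it is numerically trivial, and any ruling of $Y$ will do. This proves the claim.

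Since $Y$ is rational, $h^0(F)\ge 2$. Also $h^0(L-F)\ge h^0(L)-3\ge 2$. This is again a contradiction.
\end{proof}

If $Q=\bP^n$ then $R=\bC[x_0,\ldots,x_n]$ by (\ref{hilbert}), and $X=\bP^n$. For $n\le 4$ the only other possibility is that $Q$ is a hypersurface. We assume that $Q$ is a hypersurface in the next two sections, where $n$ is arbitrary.

\section{Intermediate models}\label{models}

\begin{con}\label{construction}
We define graded subalgebras $S^{(0)}\subset S^{(1)}\subset\cdots\subset S$ such that each $P_i:=S^{(i)}/tS^{(i)}$ is a domain. Write $I_i$ for the kernel of $P_i\to R$. If $I_i\ne 0$, write $b_{i+1}$ for the least degree of a nonzero element of $I_i$. We start with $S^{(0)}=\cO[X_0,\ldots,X_n]$, so that $I_0$ is generated by the equation of $Q$.

Suppose that $I_{i-1}=(g_i)$ is nonzero and principal. In degree $b_i$, the inclusion $S^{(i-1)}\subset S$ is an inclusion of free $\cO$-modules of equal rank, whose reduction modulo $t$ has a one dimensional kernel. By the theory of elementary divisors there are a lift $G_i\in S^{(i-1)}$ of $g_i$ and an integer $\rho>0$ such that $Z_i:=G_i/t^{\rho}$ lies in $S$, and its reduction $z_i$ spans the cokernel of $P_{i-1}\to R$ in degree $b_i$. Put $S^{(i)}=S^{(i-1)}[Z_i]$. Since $t,G_i$ is a regular sequence, the only relation is $t^{\rho}Z_i=G_i$. Therefore
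$$P_i=A_i[z_i],\qquad A_i:=P_{i-1}/(g_i)\subset R,$$
where $A_i[z_i]$ is a polynomial ring over $A_i$. The construction stops when $I_i$ is zero or is not principal.
\end{con}

We record the properties of these rings.
\begin{enumerate}
\item[(i)] $P_i$ and $R$ have the same Hilbert function. So $P_i\to R$ is bijective in degrees less than $b_{i+1}$, and $b_{i+1}>b_i$ for $i\ge 1$. If $I_i=0$ then $R=P_i$ and $X$ is a tower of type $(b_1,\ldots,b_i)$.
\item[(ii)] $A_i$ is a complete intersection domain of dimension $n$ which agrees with $R$ in degrees less than $b_i$. Its canonical module is $A_i(b_i-n-1)$.
\item[(iii)] For $i\ge 1$ we have $I_i\cap A_i=0$. So if $I_i\ne 0$, the localization of $P_i$ at $I_i$ is a localization of $\Frac(A_i)[z_i]$, and is a discrete valuation ring. The localization of $P_0$ at $I_0$ is also a discrete valuation ring. We denote the valuation by $\ord_{I_i}$.
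\end{enumerate}

The next result is where the klt hypothesis bounds the degrees. The comparison of two models used in the proof is familiar from separatedness arguments for moduli of pairs, cf.\ \cite{H04}.

\begin{prop}\label{threshold}
If $I_i\ne 0$, there is a nonzero homogeneous element $f\in P_i$ such that
$$\deg f<(n+1)\ord_{I_i}(f).$$
\end{prop}

\begin{proof}
Put $\cX'=\Proj S^{(i)}$. It is normal, with generic fiber $\bP^n_K$ and integral special fiber $X'=\Proj P_i$. Let $\gamma\in X'$ be the point defined by $I_i$. The birational map $\cX\dashrightarrow\cX'$ is a morphism on $(X_0\ne 0)$ and sends the generic point of $X$ to $\gamma$. By (iii), $X'$ is regular of dimension $1$ at $\gamma$, so $\cX'$ is regular of dimension $2$ there. In particular $X$ and $X'$ define different valuations, and $X'$ is exceptional over $\cX$.

Choose $m>n+1$ such that $m\cH$ is very ample, and choose $G\in S_m$ with general reduction modulo $t$. Let $\Delta$ and $\Delta'$ be the closures in $\cX$ and $\cX'$ of the $\bQ$-divisor $\frac{n+1}{m}(G=0)$ on $\bP^n_K$. The pair $(X,\Delta|_X)$ is klt by Bertini's theorem. So $(\cX,X+\Delta)$ is plt by inversion of adjunction \cite[5.50]{KM98}.

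Let $\eta=\sum(-1)^kX_k\,dX_0\wedge\cdots\wedge\widehat{dX_k}\wedge\cdots\wedge dX_n$. The rational pluricanonical form
$$(\eta\wedge dt/t)^{\otimes m}/G^{n+1}$$
has divisor $-m(X+\Delta)$ on $\cX$ and $-m(X'+\Delta')$ on $\cX'$, in each case up to a multiple of the divisor of $t$. Write $a$ and $a'$ for log discrepancies with respect to $(\cX,X+\Delta)$ and $(\cX',X'+\Delta')$. It follows that there is a rational number $\kappa$ such that
$$a(E)=a'(E)+\kappa\ord_E(t)$$
for every divisor $E$ over $\cX$. Taking $E=X'$ gives $\kappa=a(X')>0$. Taking $E=X$ then gives $a'(X)=-\kappa<0$.

So $(\cX',X'+\Delta')$ is not log canonical at $\gamma$. By inversion of adjunction, the coefficient of $\gamma$ in $\Delta'|_{X'}$ is greater than $1$. Multiply $G$ by a power of $t$ so that it lies in $S^{(i)}$ and has nonzero reduction $f\in P_i$. The coefficient in question is $\frac{n+1}{m}\ord_{I_i}(f)$, and $\deg f=m$.
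\end{proof}

\begin{lem}\label{bounds}
Suppose that $I_i\ne 0$.
\begin{enumerate}
\item If $I_i$ is principal then $b_{i+1}\le n$.
\item If $i\ge 1$ and the element $z_i\in R$ is algebraic of degree $k$ over $\Frac(A_i)$, then $kb_i\le n$.
\end{enumerate}
\end{lem}

\begin{proof}
Take $f$ as in Proposition~\ref{threshold} and put $l=\ord_{I_i}(f)$. In case (1), $g_{i+1}^l$ divides $f$, so $\deg f\ge lb_{i+1}$. In case (2), the $l$th power of the minimal polynomial divides $f$ in $\Frac(A_i)[z_i]$. So $f$ has degree at least $kl$ in $z_i$, and $\deg f\ge klb_i$.
\end{proof}

\section{Factorization in low degrees}\label{factorization}

We now show that the first few ideals $I_i$ are principal. We use the canonical module of a divisor to produce elements of low degree, as in Kustin--Miller unprojection \cite{PR04}.

In this section we assume that either $i=1$, or $i=2$ and $b_1=2$. We write $A=A_i$.

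\begin{lem}\label{adjoint}
Let $\fq\subset A$ be a homogeneous prime of height $1$. Then $\omega_{A/\fq}$ contains a nonzero homogeneous element of degree at most $n$.
\end{lem}

\begin{proof}
The domain $A/\fq$ has dimension $n-1$. It is generated by linear forms and at most one element of degree $2$. So it contains $n-1$ algebraically independent homogeneous elements whose degrees sum to at most $n$. The wedge product of their differentials gives the required element, see \S\ref{canonical}.
\end{proof}

\begin{lem}\label{normal}
The ring $A$ is normal.
\end{lem}

\begin{proof}
Suppose not. Since $A$ is Cohen--Macaulay, there is a homogeneous prime $\fq$ of height $1$ such that $A_{\fq}$ is not regular. Put $\fq^{-1}=\Hom_A(\fq,A)\subset\Frac A$. The ideal $\fq A_{\fq}$ is not invertible, so $\fq^{-1}\fq\subset\fq$. Hence the elements of $\fq^{-1}$ are integral over $A$, and they lie in $R$ because $R$ is normal. On the other hand, by (ii),
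$$\fq^{-1}/A\simeq\Ext^1_A(A/\fq,A)\simeq\omega_{A/\fq}(n+1-b_i).$$
By Lemma~\ref{adjoint} this module has a nonzero element of degree at most $b_i-1$. But $A$ and $R$ agree in these degrees, a contradiction.
\end{proof}

\begin{lem}\label{prime}
Suppose that $I_i\ne 0$. Let $s\in A$ be an irreducible homogeneous element of degree $\sigma\le b_{i+1}-b_i$. Then $s$ is prime in $A$.
\end{lem}

\begin{proof}
By (i), any factorization in $R$ of a homogeneous element of $A$ of degree less than $b_{i+1}$ comes from a factorization in the polynomial ring $A[z_i]$. The factors therefore lie in $A$. In particular $s$ is irreducible in $R$, hence prime in $R$. So $\fp:=sR\cap A$ is a prime ideal, and it agrees with $sA$ in degrees less than $b_{i+1}$.

Let $\fq\subset\fp$ be a minimal prime of $sA$, and suppose that $\fq\ne sA$. Choose an associated prime $\fq'$ of the module $\fq/sA$. It has height $1$ because $A/sA$ is Cohen--Macaulay. The canonical module of $A/sA$ is $(A/sA)(b_i+\sigma-n-1)$, so
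$$\Hom_A(A/\fq',A/sA)\simeq\omega_{A/\fq'}(n+1-b_i-\sigma).$$
By Lemma~\ref{adjoint} there is a nonzero homogeneous element $u\in A/sA$ such that
$$\fq'u=0,\qquad \deg u\le b_i+\sigma-1<b_{i+1}.$$
If $\fq'\ne\fq$ then $u\in\fq/sA$ because $\fq$ is prime. If $\fq'=\fq$ then the Artinian local ring $(A/sA)_{\fq}$ is not a field. So $u$ is not a unit in it, and again $u\in\fq/sA$. Thus $u$ is a nonzero element of $\fp/sA$ of degree less than $b_{i+1}$, a contradiction.
\end{proof}

\begin{prop}\label{principal}
If $i=1$, or if $i=2$ and $b_1=2$, then $I_i$ is principal.
\end{prop}

\begin{proof}
We may assume that $I_i\ne 0$. Let $g\in I_i$ be nonzero of degree $b_{i+1}$. It involves $z_i$ because $I_i\cap A=0$. So its leading coefficient $c\in A$ as a polynomial in $z_i$ has degree at most $b_{i+1}-b_i$. By Lemma~\ref{prime}, $c$ is a unit or a product of prime elements of $A$. These remain prime in $A[z_i]$.

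The image of $z_i$ in $R$ is integral over $A[1/c]$, which is normal by Lemma~\ref{normal}. So its minimal polynomial has coefficients in $A[1/c]$ and generates $I_i[1/c]$. Clearing denominators, we obtain a generator $h\in A[z_i]$ of $I_i[1/c]$ which is not divisible by any prime factor of $c$. Then $h\in I_i$. If $f\in I_i$ we have $c^lf=hq$ for some $l\ge 0$ and $q\in A[z_i]$. Cancelling the prime factors of $c^l$ one at a time, we find that $h$ divides $f$.
\end{proof}

\section{Classification}\label{proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $X\not\simeq\bP^n$. By Proposition~\ref{image} we have $n\ge 3$, and $Q$ is a hypersurface. Its degree $b_1$ satisfies $2\le b_1\le n$ by Lemma~\ref{bounds}(1).

Every nonzero linear form is prime in $A_1$. If $I_1\ne 0$ this is Lemma~\ref{prime}. If $I_1=0$ then $R=A_1[z_1]$, so $A_1$ is a unique factorization domain. Thus every hyperplane section of $Q$ is reduced and irreducible.

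(1) If $n=3$ then $Q$ is a quadric or cubic surface, so it contains a line. A plane through this line gives a contradiction.

(2) Let $n=4$. By Lemma~\ref{bounds}(1), Construction~\ref{construction} stops at a ring $P_r$ with $2\le b_1<\cdots<b_r\le 4$. If $I_r=0$ we are in case (a). Then $R$ is generated in degrees at most $4$, and since $R_1\ne 0$ the system $|4H|$ is birational.

Otherwise $I_r$ is not principal. By Proposition~\ref{principal}, $(b_1,\ldots,b_r)$ is $(3,4)$ or $(2,3,4)$. The subalgebra generated by $R_1$, $R_2$, and $R_3$ is then $A_r$, which is the coordinate ring of a complete intersection $\Gamma$ as in (b). We have $R_4=(A_r)_4\oplus\bC z_r$, and $z_r\in\Frac(A_r)$ by Lemma~\ref{bounds}(2). So the image of $|4H|$ is birational to $\Gamma$, and we are in case (b).

(3) If $b_1=2$ and $I_1=0$ then $X$ is the cone over the quadric $Q$. This quadric is smooth, because a quadric of rank at most $4$ has a reducible or nonreduced hyperplane section. In all other cases we show that $X$ is not canonical. Put $i=1$ if $b_1\ge 3$, and $i=2$ if $b_1=2$. Then $A_i$ is defined, and $b:=b_i\ge 3$.

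We first claim that the maximal minors of the Jacobian matrix of $g_1,\ldots,g_i$ have no common factor in $R$. They have degree at most $b$, and $P_i\to R$ is bijective in these degrees. So a common factor in $R$ would be a common factor in $A_i$. Then $\Spec A_i$ would be singular along a divisor, contrary to Lemma~\ref{normal}.

Let $\omega$ be the residue form generating $\omega_{A_i}$. It is a rational $4$-form of degree $5-b$. Its product with each of the minors is, up to sign, the wedge product of the differentials of four generators of $A_i$. By the claim, $\omega$ pulls back to a nonzero regular form on the smooth locus of $\Spec R$. Since $-K_X\sim 5H$, this locus has a nowhere vanishing $5$-form of degree $5$. So $\omega$ corresponds to a nonzero derivation $\partial$ of $R$ of degree $-b$, which vanishes on $A_i$.

The derivation $\partial$ is locally nilpotent because it has negative degree. As $\partial x_0=0$, it defines an action of the additive group on $(x_0\ne 0)\subset X$. Let $C\subset X$ be the closure of a general orbit. An element of $R_m$ restricts to a polynomial of degree at most $m/b$ on the orbit. If $mH$ is very ample, a general member of $|mH|$ meets $C$ only in points of the orbit. Hence $H\cdot C\le 1/b$, and
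$$-K_X\cdot C\le 5/b<2.$$
Now let $\tilde X\to X$ be a resolution. The strict transform $\tilde C$ is a general member of a covering family of rational curves, so $-K_{\tilde X}\cdot\tilde C\ge 2$. If $X$ were canonical we would have $-K_X\cdot C\ge -K_{\tilde X}\cdot\tilde C$, a contradiction.
\end{proof}

\section{Example: The eight towers}\label{examples}

\begin{prop}
Let $n=4$ and $2\le b_1<\cdots<b_r\le 4$. A general tower $X$ of type $(b_1,\ldots,b_r)$ is klt and satisfies $\Cl X=\bZ\cdot H$.
\end{prop}

\begin{proof}
We may assume that $r\ge 1$. The coordinate ring of $X$ is $A_r[z_r]$, where $A_r$ is defined by $g_1,\ldots,g_r$ in the remaining variables. It suffices to show that the Gorenstein ring $A_r$ is factorial and has rational singularities. Indeed, $\Spec A_r[z_r]$ is then canonical, and $X$ is locally a cyclic quotient of a slice of it by an action which is free in codimension $1$.

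We use the Flenner--Watanabe criterion \cite{W83}. It says that a normal Cohen--Macaulay graded ring has rational singularities if it has them away from the vertex and its canonical module is zero in degrees $\le 0$.

For the types $(2)$, $(3)$, $(4)$, and $(2,4)$, the ring $A_r$ is a $4$-dimensional complete intersection with an isolated singularity. So it is factorial by Grothendieck's theorem, and the criterion applies.

In the other cases $g_r=\ell z_{r-1}+h$, where $\ell,h\in A_{r-1}$ are general of degrees $1$ and $b_r$. We argue by induction on $r$. By Bertini's theorem, $(\ell=h=0)\subset\Spec A_{r-1}$ is integral. Away from the vertex it is smooth and lies in the smooth locus of $\Spec A_{r-1}$. Thus $\ell$ is prime in $A_r$. Also $A_r[1/\ell]=A_{r-1}[1/\ell]$, so $A_r$ is factorial by Nagata's criterion.

The same description shows that $\Spec A_r$ has rational singularities away from the $z_{r-1}$-axis. A transversal slice to this axis is $(\ell+h=0)\subset\Spec A_{r-1}$, which is a deformation of $\Spec A_{r-1}/(\ell)$. The latter has at worst transversal $A_1$ singularities away from its vertex, and its canonical module is generated in degree $4-b_{r-1}>0$. So it has rational singularities, and hence so does the slice \cite{E78}. Now apply the criterion to $A_r$.
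\end{proof}

The cone in Theorem~\ref{main}(3) is terminal. It is resolved by one exceptional divisor, with discrepancy $\frac12$.

\section{Background}\label{background}

\subsection{Divisorial sheaves}
The generic fiber of $\cX$ is isomorphic to $\bP^n_K$ by Tsen's theorem. The special fiber is an integral principal divisor, so $\cX$ is normal and $\Cl\cX=\bZ\cdot\cH$. Since $\cX$ is projective, $\cH$ is $\bQ$-Cartier and ample, and $K_{\cX}\sim-(n+1)\cH$.

The pair $(\cX,X)$ is plt \cite[5.50]{KM98}. Hence the sheaves $\cO_{\cX}(k\cH)$ are Cohen--Macaulay \cite[5.25]{KM98}, and they restrict to the reflexive sheaves $\cO_X(kH)$. For $k\ge 0$ these have no higher cohomology, by Kawamata--Viehweg vanishing. This gives (\ref{hilbert}).

If $\Cl X=\bZ\cdot H$, then $R$ is the total coordinate ring of a normal projective variety with finitely generated free class group. Such a ring is a unique factorization domain \cite{EKW04}.

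\subsection{Canonical modules}\label{canonical}
We grade canonical modules so that for a polynomial ring $\bC[y_1,\ldots,y_d]$ the generator $dy_1\wedge\cdots\wedge dy_d$ has degree $\sum\deg y_k$. If $A$ is a Cohen--Macaulay graded algebra and $B$ is a quotient of codimension $c$, then $\omega_B=\Ext^c_A(B,\omega_A)$.

For a finitely generated graded domain $B$ of dimension $d$, the fundamental class is a homogeneous map $\Omega^d_B\to\omega_B$ which is an isomorphism on the smooth locus, see \cite{K08}. So if $y_1,\ldots,y_d\in B$ are homogeneous and algebraically independent, then $dy_1\wedge\cdots\wedge dy_d$ defines a nonzero element of $\omega_B$ of degree $\sum\deg y_k$.

\end{document}
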